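# A short proof of √T regret in budgeted auctions with spacing objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fikioris, Kleinberg, Kolumbus, Kumar, Mansour and Tardos proved that a budgeted bidder, whose reward is a concave function of the time since her last conversion, can efficiently achieve $\tilde O(\sqrt T)$ regret. We give a short, self-contained proof. A sorting argument replaces their state-space reduction, and one telescoping recurrence replaces their analysis of an empirical linear program. The proof uses only the inequalities of Hoeffding and Azuma, and it gives a better bound.

## 1. The theorem

### Model

We use the contextual model of [1]. There are $T\ge3$ rounds and a hard budget $\rho T$, where $0<\rho\le1$. The pairs $(x_t,p_t)$ of a context and a price $p_t\in[0,1]$ are i.i.d. from an arbitrary unknown law. The context determines a conversion rate $c_t\in[0,1]$, and $\bar c=\mathbb E c_t>0$.

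The bidder sees $x_t$, bids $b_t\in[0,1]$, and then sees $p_t$. If $b_t\ge p_t$, she wins, pays $p_t$, and obtains a *conversion* with probability $c_t$. Let $Y_t$ be the indicator of a conversion, which she observes, and let $Z_t$ be her payment.

The *age* in round $t$ is $t-t'$, where $t'$ is the last earlier round with a conversion ($t'=0$ if there is none). A conversion at age $\ell$ earns
$$r(\ell)=d_1+\dots+d_\ell,\qquad 1\ge d_1\ge d_2\ge\dots\ge0 .$$
As in [1], the bidder knows $T$, $\rho$, $r$, and $\bar c$ or a lower bound on it.

### Benchmark

Let $\mathrm{OPT}$ be the supremum of the expected reward per round, over all horizons $H$ and all $H$-round policies that know the law and pay at most $\rho H$ *in expectation*. These policies may also skip auctions. Since $r(\ell)\le\ell$, we have $\mathrm{OPT}\le1$.

This dominates both benchmarks of [1]. The first, $\mathrm{OPT}^{\rm ALG}$, is the per-round value of the best $T$-round policy with a hard budget, so it is included in the supremum.

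The second, $\mathrm{OPT}^{\rm inf}_T$, is the best long-run average reward of a stationary policy whose long-run average payment is at most $\rho$, with ages capped at $T$. Over $H\to\infty$ rounds, such a policy pays at most $(\rho+o(1))H$ in expectation. Following it with probability $1-o(1)$, and otherwise bidding $0$, shows that $\mathrm{OPT}^{\rm inf}_T\le\mathrm{OPT}$.

**Theorem 1.** *Let $m\ge \ln T/(\rho\bar c)$ be an integer. The algorithm of Section 3 never exceeds the budget and uses $O(m\log^2T)$ arithmetic operations per round. For every $\delta\in(0,1)$, with probability at least $1-\delta$, its total reward is at least*
$$T\cdot\mathrm{OPT}-20\,m\sqrt{T\ln(2T/\delta)} .$$

### Previous results

The main theorem of [1] (Corollary 5.2) gives an efficient algorithm, FKORS, whose regret against $T\cdot\mathrm{OPT}^{\rm inf}_T$ is
$$O\!\left(\frac{\log^3T}{\bar c^{\,3}\rho^4}\sqrt{T\log(T/\delta)}\right)$$
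with probability $1-\delta$. Its proof occupies Sections 4–6 and Appendices C–E of [1], and I know of no other.

Later work on spacing treats different problems: guarantees on wins against other budgeted bidders [2], and learning without a budget [3]. Yu, Bae and Lee [4] obtain efficient $\tilde O(\sqrt T)$ regret for tabular constrained MDPs. Their bound is polynomial in the numbers of states and actions and in bias spans, so applying it here would first require reductions like those of [1].

### What is new

With the smallest allowed $m$, Theorem 1 improves the factor $\log^3T/(\bar c^{\,3}\rho^4)$ to $\log T/(\bar c\rho)$. The hypotheses are the same, and bids are still not discretized. The proof is simpler in two ways.

* **Sorting.** To show that large ages can be ignored, [1] uses bias functions, a perturbation to strict concavity, a transfer from Lagrangian to constrained optima, and a lower bound on winning probabilities. Lemma 2 instead sorts the actions of an arbitrary policy.
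* **One recurrence.** Summing equation (3) in one way bounds the benchmark. Summing it in another way bounds our reward. No linear program, Markov chain perturbation bound, feasibility repair or special treatment of atoms is needed.

Sections 2–4 contain the entire proof. Our algorithm is simpler than FKORS. For completeness, the appendix also recovers the guarantee for FKORS itself.

Several ingredients are borrowed. Epochs that end at conversions, bids proportional to $c_t$, and the insight that logarithmically many ages suffice are from [1]. Pacing multipliers are standard [5]. Updating a multiplier once per renewal cycle, with a quadratic potential, is Neely's drift-plus-penalty ratio method [6]. Solving a Bellman equation for age-dependent values by bisection appears in [7].

We use two standard inequalities.

* *Hoeffding:* the mean of $n$ i.i.d. variables in $[0,1]$ deviates from its expectation by more than $a$ with probability at most $2e^{-2na^2}$.
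* *Azuma:* a sum of $T$ martingale differences, each of absolute value at most $b$, is below $-a$ with probability at most $e^{-a^2/(2Tb^2)}$.

## 2. Sorting a policy

Suppose that a conversion is worth $v$ and a unit of money is worth $\lambda\ge0$. Define
$$f_\lambda(v)=\mathbb E\,(cv-\lambda p)^+ .$$
However one bids in round $t$,
$$\mathbb E[vY_t-\lambda Z_t\mid\text{past}]=\mathbb E[(c_tv-\lambda p_t)\mathbf 1\{\text{win}\}\mid\text{past}]\le f_\lambda(v).\tag{1}$$
For $v\ge0$, equality holds for the bid $\min\{1,c_tv/\lambda\}$, read as $1$ if $\lambda=0$. Indeed, this bid wins exactly when $\lambda p_t\le c_tv$.

Call a pair $(w,z)\in[0,\bar c]\times[0,1]$ *attainable* if
$$vw-\lambda z\le f_\lambda(v)\qquad\text{for all }v,\lambda\ge0 .$$
The attainable pairs form a convex set containing $(0,0)$ and $(\bar c,1)$. By (1), this set contains the pair (conversion probability, expected payment) of every bidding rule.

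The next lemma says that a stationary policy whose ages have a geometric tail does as well as any policy. Think of $\pi_\ell$ as the fraction of time spent at age $\ell$. The idea is to keep a policy's actions but use the most aggressive ones at the largest ages.

**Lemma 2.** *For every $R<\mathrm{OPT}$ there are a probability distribution $(\pi_\ell)_{\ell\ge1}$ and attainable pairs $(w_\ell,z_\ell)$ such that*
$$\pi_{\ell+1}=(1-w_\ell)\pi_\ell,\qquad \sum_\ell\pi_\ell z_\ell\le\rho,\qquad \sum_\ell\pi_\ell d_\ell\ge R,\qquad \sum_{\ell>j}\pi_\ell\le e^{-\rho\bar cj}\ \text{ for all }j.$$

*Proof.* Take a policy from the definition of OPT with expected reward at least $R$ per round. Pick one of its $H$ rounds uniformly at random. Let $L$ be the age in that round and $Y$ its conversion indicator. Put
$$q_\ell=\Pr[Y=1,\ L\ge\ell],\qquad u_\ell=1-q_1-\dots-q_{\ell-1}.$$
Then $R\le\mathbb E[Yr(L)]=\sum_\ell d_\ell q_\ell$.

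Each conversion at age at least $\ell$ ends its own run of rounds of ages $1,2,\dots$, and that run contains a round of age $\ell$. Hence $q_\ell\le\Pr[L=\ell]$, and therefore $\Pr[L\ge\ell]\le u_\ell$.

*Sort.* Divide $[0,1]$ into intervals, one for each age $\ell$, of length $\Pr[L=\ell]$. On the interval for $\ell$, let $(w(s),z(s))$ be the conversion probability and expected payment given $L=\ell$. This pair is attainable. Order the intervals so that $w$ is nonincreasing. Since $q_\ell$ is the integral of $w$ over a set of measure at most $u_\ell$,
$$q_\ell\le\int_0^{u_\ell}w,\qquad\text{and also}\qquad\int_0^1z\le\rho .\tag{2}$$

We may assume that $\int_0^1w\ge\rho\bar c$. Otherwise, replace $w$ by $\max\{w,\theta\}$, choosing $\theta\le\bar c$ so that the integral becomes $\rho\bar c$, and then replace $z$ by $w/\bar c$. The new pairs lie on the segment from $(0,0)$ to $(\bar c,1)$, so they are attainable. The function $w$ is still nonincreasing, and (2) still holds.

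*Reassign the ages.* Define
$$s_1=1,\qquad \pi_\ell=\int_0^{s_\ell}w,\qquad s_{\ell+1}=s_\ell-\pi_\ell .$$
Let $(w_\ell,z_\ell)$ be the average of $(w,z)$ over $[s_{\ell+1},s_\ell]$, or $(0,0)$ if $\pi_\ell=0$. This pair is attainable by convexity. Moreover $\pi_\ell w_\ell=\pi_\ell-\pi_{\ell+1}$ and $\sum_\ell\pi_\ell z_\ell\le\rho$.

Since $w$ is nonincreasing, $\pi_\ell\ge s_\ell\int_0^1w\ge\rho\bar c\,s_\ell$. So $s_{j+1}\le e^{-\rho\bar cj}$. Thus $\pi$ is a probability distribution with the stated tail.

Finally, $s_\ell\le u_\ell$ for every $\ell$. This holds for $\ell=1$, and by induction and (2),
$$s_{\ell+1}=\int_0^{s_\ell}(1-w)\le\int_0^{u_\ell}(1-w)\le u_\ell-q_\ell=u_{\ell+1}.$$
So every partial sum of $\pi$ is at least the corresponding partial sum of $q$. As $d$ is nonnegative and nonincreasing, summation by parts gives $\sum_\ell d_\ell\pi_\ell\ge\sum_\ell d_\ell q_\ell\ge R$. ∎

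## 3. The algorithm

Let $\eta=1/(\rho\sqrt T)$. After $n$ rounds, define the overspend and the empirical version of $f$ by
$$D_n=\sum_{t\le n}(Z_t-\rho),\qquad \hat f_{n,\lambda}(v)=\frac1n\sum_{t\le n}(c_tv-\lambda p_t)^+,$$
with $\hat f_{0,\lambda}=0$.

> While at least $m$ rounds and at least $m$ units of budget remain, play an **epoch** as follows. Let $n$ be the number of rounds already played.
>
> 1. Set $\lambda=\eta D_n^+$ and $\hat f=\hat f_{n,\lambda}$.
> 2. Find $g\in[0,1]$ and $v_0,\dots,v_m\in[0,m]$ with $v_0\le1/T$, $v_m=r(m)$, and
> $$d_\ell+\hat f(v_\ell)+v_{\ell-1}-v_\ell=g\qquad(1\le\ell\le m).\tag{3}$$
> 3. In round $t=n+\ell$, bid $\min\{1,c_tv_\ell/\lambda\}$. End the epoch at the first conversion, or after $m$ rounds.
>
> After the last epoch, bid $0$.

An epoch costs at most $m$, so the budget is respected. Equation (3) is a Bellman equation: $v_\ell$ is the net value of converting in the $\ell$-th round of the epoch, and $g$ is the net gain per round.

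**Lemma 3.** *Step 2 has a solution, which can be found in $O(m\log^2T)$ operations.*

*Proof.* Given $g\in[0,1]$, set $v_m=r(m)$ and use (3) to compute $v_{m-1},\dots,v_0$. Since $0\le\hat f(v)\le v^+$, we have:

* (a) $v_{\ell-1}\le v_\ell+g-d_\ell$;
* (b) if $g\ge d_\ell$ and $v_\ell\ge0$, then $v_{\ell-1}\ge0$.

By (a), $v_\ell\le r(\ell)+(m-\ell)g\le m$. In particular, $v_0\le0$ when $g=0$. By (b), $v_0\ge0$ when $g=1$. The map $v\mapsto v-\hat f(v)$ is 1-Lipschitz, so $v_0$ is $m$-Lipschitz in $g$. Thus $\lceil\log_2(mT)\rceil$ bisection steps find a $g$ with $0\le v_0\le1/T$.

The indices with $d_\ell>g$ form an initial segment. On that segment, (a) carries nonnegativity forward from $v_0$. On the remaining indices, (b) carries it backward from $v_m$. So every $v_\ell$ is nonnegative.

Keep the samples with $c_t>0$ in a balanced search tree ordered by $p_t/c_t$, storing subtree sums of $c_t$ and $p_t$. An insertion or an evaluation of $\hat f$ then takes $O(\log T)$ operations. Epochs are played only if $m\le T$, which gives the stated cost. ∎

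Put $\iota=\ln(2T/\delta)$. Let $\varepsilon_0=1$ and $\varepsilon_n=\min\{1,2\sqrt{\iota/n}\}$ for $n\ge1$.

**Lemma 4.** *With probability at least $1-\delta/2$,*
$$|\hat f_{n,\lambda}(v)-f_\lambda(v)|\le v\,\varepsilon_n\qquad\text{for all }n<T\text{ and all }v,\lambda\ge0.$$

*Proof.* Both functions lie in $[0,v]$ and are homogeneous in $(v,\lambda)$. So it suffices to prove the bound $2\sqrt{\iota/n}$ for $v=1$ and $n\ge1$.

With the convention $\infty\cdot0=0$, both $f_\lambda(1)$ and $\hat f_{n,\lambda}(1)$ are continuous and nonincreasing in $\lambda\in[0,\infty]$. Choose at most $T+1$ points, including $0$ and $\infty$, so that $f_\lambda(1)$ drops by at most $1/T$ between consecutive points.

By Hoeffding's inequality, the error is at most $\sqrt{\iota/n}$ at all these points and for all $1\le n<T$, except with probability $2T^2e^{-2\iota}\le\delta/2$. By monotonicity, the error is then at most $\sqrt{\iota/n}+1/T$ everywhere. ∎

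## 4. Proof of Theorem 1

If $m>\sqrt T$, the reward bound is trivial. So assume $1/\rho\le m\le\sqrt T$. Suppose that the event of Lemma 4 holds. Consider an epoch with parameters $n,\lambda,g,v_0,\dots,v_m$, and let $N\le m$ be its length.

**Summing (3) along the benchmark.** Take $\pi$ and $(w_\ell,z_\ell)$ from Lemma 2. Attainability and Lemma 4 give $\hat f(v_\ell)\ge v_\ell w_\ell-\lambda z_\ell-m\varepsilon_n$. So (3) yields
$$d_\ell+v_{\ell-1}-(1-w_\ell)v_\ell\le g+\lambda z_\ell+m\varepsilon_n .$$
Multiply by $\pi_\ell$ and sum over $\ell\le m$. Because $(1-w_\ell)\pi_\ell=\pi_{\ell+1}$, the $v$ terms telescope:
$$\sum_{\ell\le m}\pi_\ell d_\ell+\pi_1v_0-\pi_{m+1}v_m\le g+\lambda\rho+m\varepsilon_n .$$
By the choice of $m$, we have $\sum_{\ell>m}\pi_\ell\le1/T$. So the left side is at least $R-(m+1)/T$. Letting $R\uparrow\mathrm{OPT}$ gives
$$g\ge\mathrm{OPT}-\lambda\rho-m\varepsilon_n-\frac{m+1}{T}.\tag{4}$$

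**Summing (3) along the epoch.** The age in the epoch's last round is at least $N$. So the epoch earns at least
$$r(N)Y_{n+N}=r(N)-v_N+\sum_{\ell\le N}v_\ell Y_{n+\ell}.$$
This identity is clear if the epoch ends in a conversion. Otherwise $N=m$, and both sides vanish because $v_m=r(m)$.

Summing (3) over $\ell\le N$ gives
$$r(N)-v_N=gN-v_0-\sum_{\ell\le N}\hat f(v_\ell).$$
For $t=n+\ell$ in the epoch, put $\xi_t=v_\ell Y_t-\lambda Z_t-f_\lambda(v_\ell)$. By the last two displays, Lemma 4, (4) and $v_0\le1/T$, the epoch earns at least
$$\sum_{t=n+1}^{n+N}\Big(\mathrm{OPT}+\xi_t-2m\varepsilon_n+\lambda(Z_t-\rho)-\frac{m+2}{T}\Big).\tag{5}$$

Let the epochs occupy rounds $1,\dots,\tau$. We sum (5) over all epochs and bound its three middle terms.

**Noise.** Set $\xi_t=0$ for $t>\tau$. The past determines whether round $t$ lies in an epoch, and which $v_\ell$ and $\lambda$ it uses. Our bid attains equality in (1), so the $\xi_t$ are martingale differences. This does not depend on the event of Lemma 4.

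Since $0\le\lambda Z_t\le v_\ell\le m$, we have $|\xi_t|\le2m$. By Azuma's inequality, except with probability $\delta/2$,
$$\sum_t\xi_t\ge-3m\sqrt{T\iota}.$$

**Estimation.** Round $t$ lies in an epoch with $n\ge t-m$. So the terms $2m\varepsilon_n$ total at most
$$2m\Big(m+\sum_{n=1}^T2\sqrt{\iota/n}\Big)\le10\,m\sqrt{T\iota}.$$

**Pacing.** Let $X=D_{n+N}-D_n$ be the overspend of an epoch. From $(D_{n+N}^+)^2\le(D_n^++X)^2$ we get
$$\lambda X\ge\tfrac\eta2\big[(D_{n+N}^+)^2-(D_n^+)^2-X^2\big].$$
Each epoch has $|X|\le m$. Also $\sum|X|\le2\rho T$, because the total payment is at most $\rho T$. Summing over epochs and using the AM–GM inequality gives
$$\sum\lambda X\ \ge\ \tfrac\eta2(D_\tau^+)^2-m\sqrt T\ \ge\ \frac{D_\tau^+}{\rho}-\frac{\sqrt T}{2\rho}-m\sqrt T .$$
After round $\tau$, fewer than $m$ rounds or fewer than $m$ units of budget remain. In either case, $D_\tau^+\ge\rho(T-\tau)-m$. Since $1/\rho\le m\le\sqrt T$,
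$$\sum\lambda X\ge T-\tau-3m\sqrt T .$$

**Conclusion.** With probability at least $1-\delta$, the total reward is at least
$$\tau\,\mathrm{OPT}+(T-\tau)-16\,m\sqrt{T\iota}-(m+2)\ \ge\ T\cdot\mathrm{OPT}-20\,m\sqrt{T\iota},$$
where we used $\mathrm{OPT}\le1$. The running time follows from Lemma 3. ∎

## Appendix. The original algorithm

This appendix is not needed for Theorem 1. It shows that Lemma 2 also yields Corollary 5.2 of [1] for FKORS itself. Apart from that lemma, the outline follows Sections 5–6 of [1].

Now let $m=\lceil2\ln T/(\rho\bar c)\rceil$ and $k=\lceil m+\ln T/\bar c\rceil\le2m$, and count rewards as capped at $r(m)$. Call a stationary policy *admissible* if it bids $1$ at ages $\ge m$ and, at each smaller age, randomizes over threshold bids $\min\{1,c/\mu\}$ and skipping. (Skipping is permitted in [1, §4.2].)

FKORS bids $0$ for $k$ rounds and then plays epochs. In each epoch, a linear program selects the admissible policy with the largest empirical long-run reward, subject to empirical long-run payment at most $\rho$. If there is no such policy, let it select any admissible one. The policy is run from age $1$ until a conversion occurs or $k$ rounds pass. Once less than one unit of budget remains, FKORS bids $0$.

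**Proposition 5.** *With probability at least $1-\delta$, FKORS earns at least $T\cdot\mathrm{OPT}-O\big(\frac{m^2}{\rho}\sqrt{T\iota}\big)$.*

*Proof.* We may assume $T\ge8$ and $m\le\sqrt T$.

The conversion probability and expected payment of a threshold bid are monotone in $\mu$. Apply the proof of Lemma 4 to them, using both one-sided limits at each chosen point to allow for jumps. With probability $1-\delta/2$, for every sample size $n$, their empirical versions and $\hat f_{n,\lambda}(1)$ all have uniform error at most $\varepsilon=C\sqrt{\iota/n}$. Here $C$ is an absolute constant. Assume this event, and consider first an epoch with $\varepsilon\le\bar c/2$.

*Perturbation.* Let a policy have conversion probability $W_\ell$ and expected payment $P_\ell$ at age $\ell$, and let it bid $1$ from age $m$ on. Put $S_\ell=\prod_{i<\ell}(1-W_i)$. The expected reward, payment and time up to its first conversion are
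$$A=\sum_{\ell\le m}d_\ell S_\ell,\qquad B=\sum_{\ell<m}S_\ell P_\ell+\frac{S_mP_m}{W_m},\qquad M=\sum_{\ell<m}S_\ell+\frac{S_m}{W_m}.$$
Its long-run reward and payment are $A/M$ and $B/M$.

Suppose every $W_\ell$ and $P_\ell$ changes by at most $\varepsilon$. Then each $S_\ell$ changes by at most $m\varepsilon$, and $1/W_m=1/\bar c\le m$ changes by at most $2m^2\varepsilon$. Since $M\ge1$ and $A,B\le M$, both ratios change by $O(m^2\varepsilon)$.

*The value of the linear program.* Apply Lemma 2 with $R=\mathrm{OPT}-1/T$. Use its pairs at ages below $m$, and bid $1$ thereafter. Then $S_\ell=\pi_\ell/\pi_1$ for $\ell\le m$, and $\sum_{\ell\ge m}\pi_\ell\le1/T$. Hence
$$\pi_1A\ge\mathrm{OPT}-2/T,\qquad\pi_1B\le\rho+m/T,\qquad|\pi_1M-1|\le m/T .$$

Put $w'_\ell=(w_\ell-\varepsilon)^+$. Then $vw'_\ell-\lambda z_\ell\le\hat f_{n,\lambda}(v)$ for all real $v$ and all $\lambda\ge0$. The right side is the maximum of $vW-\lambda P$ over the finitely many empirical pairs $(W,P)$ of threshold bids and skipping. By the separating hyperplane theorem, some mixture of these has empirical conversion probability $w'_\ell$ and payment at most $z_\ell$. So some admissible policy has empirical reward at least $\mathrm{OPT}-O(m^2\varepsilon)$ and empirical payment at most $\rho+O(m^2\varepsilon)$.

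The policy that skips until age $m$ has empirical payment at most $2/(m\bar c)\le\rho/2$. Mix the stationary age–action frequencies of the two policies, with weight $\min\{1,O(m^2\varepsilon/\rho)\}$ on the second. The mixture is feasible and has empirical reward at least $\mathrm{OPT}-O(m^2\varepsilon/\rho)$.

Perturbing back to the true law, the selected policy satisfies
$$A\ge(\mathrm{OPT}-\alpha)M,\qquad B\le(\rho+\beta)M,$$
where $\alpha=\min\{1,C'm^2\varepsilon/\rho\}$ and $\beta=\min\{1,C'm^2\varepsilon\}$ for an absolute constant $C'\ge1$. If $\varepsilon>\bar c/2$, then $\alpha=\beta=1$ and these bounds hold trivially.

*Summation.* Remove the budget check for now, and let the last epoch finish. An epoch times out with probability at most $(1-\bar c)^{k-m}\le1/T$. So its conditional expected reward, payment and length are within $m/T$ of $A$, $B$ and $M$. Consider, for each epoch,
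$$\text{reward}-(\mathrm{OPT}-\alpha)\cdot\text{length}\qquad\text{and}\qquad(\rho+\beta)\cdot\text{length}-\text{payment}.$$
Both have absolute value $O(m)$ and, on our event, conditional mean at least $-O(m/T)$.

Apply Azuma's inequality to their centered versions, with a union bound over the at most $T$ prefixes. As in Section 4, $\sum\varepsilon\cdot\text{length}=O(\sqrt{T\iota})$. Except with a further probability $\delta/2$, for all $t\le T$ the first $t$ rounds therefore have
$$\text{reward}\ge t\,\mathrm{OPT}-O\big(\tfrac{m^2}{\rho}\sqrt{T\iota}\big),\qquad\text{payment}\le\rho t+O\big(m^2\sqrt{T\iota}\big).$$
By the second bound, the budget check does not intervene before round $T-O\big(\frac{m^2}{\rho}\sqrt{T\iota}\big)$. The first bound at that round completes the proof. ∎
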